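# Massera's theorem for elastic crawlers: a sharp boundedness criterion and the case of dry friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gidoni and Margheri proved that an inertial elastic crawler with locally Lipschitz, strongly monotone friction has a globally attracting relative-periodic motion, provided that some motion has bounded shape and velocity. They left open whether such a motion always exists. We show that it does and that the convergence is exponential. For strictly monotone friction, possibly bounded or discontinuous, we give a necessary and sufficient condition for convergence. We then treat Coulomb friction. If no normal mode vanishes at a block, all motions converge to the same periodic velocity whenever $T\omega_{\max}<\pi$, where $T$ is the period and $\omega_{\max}$ is the highest natural frequency. The constant $\pi$ is optimal. For an arbitrary period, the same conclusion holds for a generic stiffness matrix and gait.

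## 1. The problem and previous results

Consider $n\ge2$ blocks with masses $m_j>0$ and positions $x_j$ on a line. Put $M=\operatorname{diag}(m_j)$ and $(Px)_j=x_{j+1}-x_j$. Let $K$ be a symmetric positive definite matrix of order $n-1$. The shape $z=Px$ and the velocity $v=\dot x$ satisfy

$$
\dot z=Pv,\qquad M\dot v+f+P^\top Kz=\ell(t),\qquad f_j(t)\in F_j(t,v_j(t)).\tag{1}
$$

On level ground $\ell=P^\top KL$, where the *gait* $L(t)$ lists the rest lengths of the links. All data are $T$-periodic, and "periodic" always means $T$-periodic. Periodic solutions of (1) correspond to relative-periodic motions of the crawler.

The best previous results for (1) that I know of are those of Gidoni and Margheri [GM]. Their assumptions (A1)–(A5) are as follows.

**(GM)** $\ell=P^\top KL$ with $L\in L^\infty$. Each $F_j$ is a single-valued Carathéodory function with $F_j(t,0)=0$. It is locally Lipschitz and strongly monotone in the velocity, uniformly in $t$.

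Their main theorem [GM, Theorem 4.1] states that, under (GM), *if a bounded solution exists*, then one periodic solution attracts all solutions. They verify boundedness for linear friction, and for identical blocks with globally Lipschitz friction and sufficiently stiff links. They leave the general case open, and show that bounded friction can allow unbounded resonance. Dry friction is not covered by their theorem.

More is known for related models.

- With prescribed shape, every motion converges to a relative-periodic one under mild assumptions. The limit velocity is unique for strictly monotone friction, and for dry friction with sufficiently regular actuation [GMR]; see also [FK]. For elastic crawlers with dry friction and no inertia, convergence is proved in [CGV].
- For $\ddot u+Au+g(\dot u)=h$, with $A$ coercive and $g$ monotone and independent of time, boundedness is known under coercivity and growth conditions on $g$. See [Ha, Theorem 3.1] and the references there.
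- For one degree of freedom, sharp resonance conditions go back to Frederickson and Lazer [FL]. Dry friction is treated in [DSz, Bo].

## 2. New results

We always assume the following.

**(H)** The force $\ell$ is periodic and locally integrable. Moreover,
$$F_j(t,\xi)=[g_j(t,\xi-),\,g_j(t,\xi+)],\qquad 0\in F_j(t,0),$$
where $g_j:\mathbb R^2\to\mathbb R$ is nondecreasing in $\xi$, and periodic and locally integrable in $t$ for each $\xi$.

Solutions $u=(z,v)$ are locally absolutely continuous on $[0,\infty)$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the standard Euclidean or Hermitian product and norm. On the state space $\mathbb R^{2n-1}$ we use the energy product
$$(u,u')=\langle Kz,z'\rangle+\langle Mv,v'\rangle,$$
with norm $\|\cdot\|$. The *speed* of a solution is $\lim_{t\to\infty}t^{-1}\int_0^tv_1$.

**Definition.** System (1) is *entrained* if there is a periodic function $v^*$ such that every solution converges, as $t\to\infty$, to a periodic solution with velocity $v^*$.

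Two periodic solutions with the same velocity have shapes differing by a constant $\zeta$, and $P^\top K\zeta$ is minus the difference of their friction forces. The matrix $P^\top K$ is injective. So, for single-valued friction, entrainment is exactly the conclusion of [GM, Theorem 4.1].

Put $A=P^\top KP$ and $\mathbf 1=(1,\dots,1)^\top$, so that $\ker A=\ker P=\mathbb R\mathbf 1$. A *normal mode* of frequency $\omega\ge0$ is a vector $p\ne0$ with $Ap=\omega^2Mp$. Let $\omega_{\max}$ be the largest frequency.

Let $U(t)$ be the flow of the free system, in which $f=\ell=0$. It is orthogonal for the energy product. Put $N=\ker(U(T)-I)$; this space contains $(0,\mathbf 1)$. Let $w^e(t)$ be the velocity component of $U(t)e$. Define
$$F_j^\pm(t)=\lim_{\xi\to\pm\infty}|g_j(t,\xi)|\in[0,\infty],\qquad \sigma_j(t,\xi)=F_j^+(t)\xi^++F_j^-(t)\xi^-,$$
where $\xi^\pm=\max(\pm\xi,0)$ and $\infty\cdot0=0$. Finally, set

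$$
J(e)=\int_0^T\Big(\sum_j\sigma_j(t,w^e_j)-\langle\ell,w^e\rangle\Big)dt,\qquad
\kappa=\min_{e\in N,\ \|e\|=1}J(e)\in(-\infty,\infty].
$$

The minimum exists because $J$ is lower semicontinuous, by Fatou's lemma.

**Theorem 1 (all monotone laws).** Assume (H).

(a) If one solution is bounded, then all are, and a periodic solution exists. Every solution then has a speed, equal to that of some periodic solution.

(b) If $\kappa>0$, all solutions are bounded.

(c) If $\kappa=0$, all solutions are $o(t)$.

(d) If $\kappa<0$, the minimizer $e$ defining $\kappa$ is unique, and every solution satisfies
$$u(t)=\frac{|\kappa|}{T}\,t\,U(t)e+o(t).$$

Let $\Sigma$ be the set of indices $j$ such that $g_j(t,\cdot)$ is strictly increasing for a set of times of positive measure. We consider two alternative assumptions.

**(S1)** Every $g_j(t,\cdot)$ is strictly increasing for a.e. $t$. Jumps are allowed.

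**(S2)** Every $g_j(t,\cdot)$ is continuous for a.e. $t$, and no normal mode vanishes at all indices in $\Sigma$.

For nearest-neighbour springs, that is, for diagonal $K$, the condition on modes holds as soon as $\Sigma$ contains an end block (see Lemma 7).

**Theorem 2 (strict monotonicity).** Assume (H), and either (S1) or (S2). Then
$$\text{(1) is entrained}\iff\text{some solution is bounded}\iff\kappa>0.$$
Under (GM) we have $\kappa=+\infty$. Thus (GM) alone gives a unique periodic solution $u^*$. Moreover, there is $\gamma>0$ such that every solution satisfies $\|u(t)-u^*(t)\|\le C_u\exp(-\gamma t)$.

This answers the question of [GM]. The next assumption includes Coulomb friction with positive coefficients, which may depend on the block, the direction and the time.

**(D)** $\ell=P^\top KL$. For a.e. $t$, all $j$ and all $\xi\neq0$, the set $F_j(t,\xi)$ is a single nonzero number with the sign of $\xi$.

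Call the body $(M,K)$ *nodeless* if no normal mode has a zero component. This always holds for $n=2$, and it holds for generic $K$ in general (Lemma 7).

Let $\mathcal T$ be the finite-dimensional space of $\mathbb R^{n-1}$-valued trigonometric polynomials whose frequencies satisfy $\nu\in\frac{2\pi}{T}\mathbb Z$ and $0<|\nu|\le\omega_{\max}$.

**Theorem 3 (dry friction).** Assume (H) and (D).

(a) Fix $L$. For Lebesgue-almost every $h\in\mathcal T$, all periodic solutions for the gait $L+h$ have the same velocity. If $T\omega_{\max}<2\pi$, then for every gait there is exactly one periodic velocity, and all solutions are bounded and have the same speed.

(b) If the body is nodeless and $T\omega_{\max}<\pi$, then (1) is entrained for every gait.

(c) Fix any period, masses and friction laws. Let $X$ be the space of periodic gaits of class $C^0$, $C^1$, or $L^p$ with $1\le p\le\infty$. Let $\mathcal K$ be the cone of all symmetric positive definite matrices, or of all positive diagonal matrices. Then (1) is entrained for all $(K,L)$ in a dense $G_\delta$ subset of $\mathcal K\times X$.

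(d) The constants $2\pi$ in (a) and $\pi$ in (b) cannot be increased, even for two equal blocks with time-independent Coulomb friction. If a body is not nodeless, then for every $T$ entrainment fails for some bounded gait and some time-independent Coulomb law.

Suppose that (D) holds and the system is entrained with nonzero speed. Every block then slides during part of the period, and there its friction force is determined by $v^*$. The constant vector $P^\top K\zeta$ above therefore vanishes, and the periodic solution is unique. At zero speed the shape need not be unique, since a crawler at rest under dry friction has a continuum of equilibria.

**Methods and scope.** Theorems 1 and 2 adapt classical ideas to time-dependent set-valued friction and noncoercive stiffness. These ideas are the asymptotic theory of nonexpansive maps and semigroups [BP, Pa, DSl], and range conditions of Landesman–Lazer type [FL, BH]. The main new arguments are in Theorem 3: a Fourier identity valid for every stick–slip pattern, and a deformation of stiffness and gait that preserves the pattern. We do not decide boundedness when $\kappa=0$ and both (S1) and (S2) fail.

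## 3. Nonexpansiveness and limit sets

The right-hand side of (1) has nonempty compact convex values. It is upper semicontinuous in the state, measurable in time, and integrably bounded on compact sets. Such inclusions have local solutions [De, §5].

Let $u,u'$ be solutions with forces $\ell,\ell'$, and write $y=u-u'=(\zeta,w)$. Then

$$
\frac12\frac d{dt}\|y\|^2=\langle\ell-\ell',w\rangle-\sum_j(f_j-f_j')w_j,\qquad (f_j-f'_j)w_j\ge0.\tag{2}
$$

Consequently, for $t\ge s$,

$$
\|y(t)\|\le\|y(s)\|+\int_s^t|M^{-1/2}(\ell-\ell')|.\tag{3}
$$

This gives forward uniqueness. Comparison with the zero solution for $\ell'=0$ gives global existence.

A solution for the data $(K',\ell')$ is also a solution for $K$ with force $\ell'+P^\top(K-K')z'$. Hence (3) also gives continuous dependence on $K$ and on $\ell\in L^1(0,T)$, uniformly on bounded time intervals.

Write $u(t;a)$ for the solution starting at $a$, and put $\Pi a=u(T;a)$. The map $\Pi$ is nonexpansive.

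Call two solutions of the same system *parallel* if their distance is constant. By (2), this is equivalent to

$$
\text{for every } j \text{ and a.e. } t:\qquad v_j=v_j'\quad\text{or}\quad f_j=f_j'.\tag{4}
$$

**Lemma 4.** Suppose that $u(\cdot;a)$ is bounded. There is a compact convex set $C$ with $\Pi(C)=C$ and the following properties.

(i) Solutions starting in $C$ are pairwise parallel and depend affinely on their initial point.

(ii) $\Pi$ has a fixed point in the relative interior of $C$.

(iii) There is $b\in C$ such that $u(t;a)-u(t;b)\to0$ and $u(\cdot;b)$ is parallel to every periodic solution.

*Proof.* Let $\Omega$ be the set of cluster points of $(\Pi^ka)$. It is compact and $\Pi(\Omega)=\Omega$. A nonexpansive surjection of a compact metric space onto itself is an isometry [BBI, §1.6]. Since distances between solutions are nonincreasing, solutions starting in $\Omega$ are pairwise parallel. Let $C$ be the convex hull of $\Omega$.

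(i) Take finitely many solutions starting in $\Omega$. By (4), for each $j$ and a.e. $t$, any two of the corresponding points $(v_j(t),f_j(t))\in\mathbb R^2$ share a coordinate. All these points therefore lie on one horizontal or vertical line. Such a line meets the graph of $F_j(t,\cdot)$ in a convex set. So convex combinations of these solutions are solutions, and any two of them satisfy (4). This proves (i), and also $\Pi(C)=C$.

(ii) The map $\Pi$ is an affine isometry of $C$ onto itself. It fixes the centroid of $C$, computed in the affine hull of $C$. The centroid lies in the relative interior.

(iii) Choose $k_l\to\infty$ with $\Pi^{k_l}a\to c\in\Omega$, and choose $b_l\in\Omega$ with $\Pi^{k_l}b_l=c$. Along a subsequence, $b_l\to b\in\Omega$. Then
$$\|\Pi^{k_l}a-\Pi^{k_l}b\|\le\|\Pi^{k_l}a-c\|+\|b_l-b\|\to0,$$
and (3) gives $u(t;a)-u(t;b)\to0$.

If $p$ is a fixed point of $\Pi$, then $\|\Pi^ka-p\|$ has a limit. All points of $\Omega$, in particular all $\Pi^kb$, lie at that distance from $p$. ∎

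## 4. Proof of Theorem 1

**Part (a).** By (3), all solutions are bounded. Lemma 4(ii) gives a periodic one.

Given a solution, take $C$ and $b$ from Lemma 4. With a fixed point as origin, $\Pi|_C$ is the restriction of an orthogonal map. So the averages $b_k=k^{-1}\sum_{l<k}\Pi^lb$ converge to a fixed point $\bar b\in C$. By affine dependence,
$$\frac1k\int_0^{kT}v(t;b)\,dt=\int_0^Tv(t;b_k)\,dt\longrightarrow\int_0^Tv(t;\bar b)\,dt.$$
Together with Lemma 4(iii), this proves the assertion about the speed.

For the other parts we show that large solutions are almost free.

**Lemma 5.** Suppose that $\rho_k=\|a_k\|\to\infty$, that $a_k/\rho_k\to e$, and that $\Pi a_k-a_k$ is bounded. Then $u(t;a_k)/\rho_k\to U(t)e$ uniformly on $[0,T]$. Moreover $e\in N$, and
$$J(e)\le\liminf_k\big(\|a_k\|-\|\Pi a_k\|\big).$$

*Proof.* Let $v^k,f^k$ be the velocity and friction of $u(\cdot;a_k)$. By (3), $|v^k|=O(\rho_k)$ on $[0,T]$. The energy identity gives

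$$
\int_0^T\langle f^k,v^k\rangle=\int_0^T\langle\ell,v^k\rangle+\tfrac12\big(\|a_k\|^2-\|\Pi a_k\|^2\big)\le C_0\rho_k.\tag{5}
$$

For $R>0$ put $b_R(t)=\max_{j,\pm}|g_j(t,\pm R)|$, an integrable function on $[0,T]$. Since $f_j^kv_j^k\ge0$, the cases $|v_j^k|<R$ and $|v^k_j|\ge R$ together give
$$|f_j^k|\le b_R+f_j^kv_j^k/R.$$
Thus $\limsup_k\rho_k^{-1}\int_0^T\sum_j|f^k_j|\le C_0/R$ for every $R$. So $f^k/\rho_k\to0$ in $L^1(0,T)$.

Variation of constants now gives the uniform convergence. At $t=T$ it gives $U(T)e=\lim\Pi a_k/\rho_k=e$.

Where $w_j^e(t)\ne0$, the velocity $v_j^k(t)$ tends to infinity with the sign of $w_j^e(t)$. Hence
$$\liminf_k f_j^kv_j^k/\rho_k\ge\sigma_j(t,w_j^e)\quad\text{a.e.}$$
Divide the identity in (5) by $\rho_k$ and apply Fatou's lemma. Since $(\|a_k\|+\|\Pi a_k\|)/(2\rho_k)\to1$, the bound on $J(e)$ follows. ∎

**Parts (b)–(d).** Put $\delta=\inf_a\|\Pi a-a\|$. For $e\in N$, differentiating $(u(t;a),U(t)e)$ gives

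$$
(\Pi a-a,e)=\int_0^T\langle\ell-f,w^e\rangle\ge-J(e).\tag{6}
$$

In particular, $\delta\ge-\kappa$.

Suppose that $\Pi$ has no fixed point. For $\varepsilon>0$, the contraction $(1+\varepsilon)^{-1}\Pi$ has a fixed point $a_\varepsilon$. From $\Pi a_\varepsilon=(1+\varepsilon)a_\varepsilon$ and $\|\Pi a_\varepsilon\|\le\|a_\varepsilon\|+\|\Pi0\|$ we get
$$\delta\le\varepsilon\|a_\varepsilon\|\le\|\Pi0\|.$$
Also $\|a_\varepsilon\|\to\infty$ as $\varepsilon\to0$, since any cluster point would be fixed by $\Pi$. Lemma 5, applied to a subsequence, gives $\kappa\le-\delta$. We have proved

$$
\Pi\text{ has no fixed point}\ \Longrightarrow\ \kappa=-\delta\le0.\tag{7}
$$

This gives (b).

For all $a,b$ we have $\|\Pi^ka-b\|\le\|a-b\|+k\|\Pi b-b\|$. Hence

$$
\limsup_k\|\Pi^ka\|/k\le\delta.\tag{8}
$$

If $\kappa=0$, then $\delta=0$, either because there is a fixed point or by (7). Now (8) and (3) give (c).

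If $\kappa<0$, then $\delta>0$, so $\delta=|\kappa|$ by (7). For any minimizer $e$, (6) gives $(\Pi^ka-a,e)\ge k\delta$. Combined with (8), this gives
$$\|\Pi^ka/k-\delta e\|^2\to0.$$
In particular, $e$ is unique. The sequence $\|\Pi^{k+1}a-\Pi^ka\|$ is nonincreasing, so Lemma 5 applies to $a_k=\Pi^ka$. It yields $u(kT+t;a)=k\delta\,U(t)e+o(k)$, uniformly for $t\in[0,T]$. Since $U(t)e$ is periodic, (d) follows. ∎

## 5. Proof of Theorem 2

We first record an observability property that holds under either (S1) or (S2).

**(O)** If $(\zeta,w)$ is a free solution and each $w_j$ with $j\in\Sigma$ vanishes on a set of positive measure, then $(\zeta,w)=0$.

Indeed, $w$ is a bounded solution of $M\ddot w+Aw=0$. So
$$w=\sum_\omega(p_\omega\cos\omega t+q_\omega\sin\omega t),$$
where the sum is over distinct frequencies, $q_0=0$, and each coefficient is a normal mode or zero. By analyticity, $w_j\equiv0$ for $j\in\Sigma$. Every coefficient therefore vanishes on $\Sigma$, and so is zero. Then $P^\top K\zeta=0$, and $\zeta=0$.

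Entrainment implies boundedness, and so does $\kappa>0$. Conversely, suppose that a bounded solution exists. By Theorem 1(a) there is a periodic solution $u^*$, with friction $f^*$.

*Positivity of $\kappa$.* Let $e\in N\setminus\{0\}$. The identity in (6) gives
$$J(e)=\int_0^T\sum_j\big(\sigma_j(t,w_j^e)-f_j^*w_j^e\big)\,dt.$$
Each summand is nonnegative. It is positive whenever $w_j^e(t)\neq0$ and $g_j(t,\cdot)$ is strictly increasing, because then $-F_j^-<f_j^*<F_j^+$. By (O), this occurs on a set of positive measure for some $j\in\Sigma$. So $J(e)>0$. Since the minimum defining $\kappa$ is attained, $\kappa>0$.

*Entrainment.* By Lemma 4(iii), it suffices to show that every solution $u$ parallel to $u^*$ has velocity $v^*$. In that case $z-z^*$ is constant, so $u$ is periodic.

Under (S1), (4) gives $v=v^*$ directly. Under (S2), (4) gives $f=f^*$ a.e., so $u-u^*$ is free. For each $j\in\Sigma$, it also gives $v_j=v_j^*$ on a set of positive measure. So $u=u^*$ by (O).

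*The case (GM).* Here (H) and (S1) hold, and $F_j^\pm\equiv\infty$. Since $w^e\not\equiv0$ for $e\neq0$, we have $\kappa=\infty$. Hence every solution converges to the unique periodic solution $u^*$.

Put $y=u-u^*=(\zeta,w)$. Eventually $\|y\|\le1$. From then on,
$$\langle f-f^*,w\rangle\ge\mu|w|^2,\qquad |f-f^*|\le\Lambda|w|,$$
with $\mu,\Lambda>0$ independent of $u$. Choose a matrix $Q$ with $PQ=I$, and set
$$V=\tfrac12\|y\|^2+\varepsilon\langle Mw,Q\zeta\rangle.$$
Then
$$\dot V\le-\mu|w|^2-\varepsilon\langle K\zeta,\zeta\rangle+\varepsilon C_1\big(|w|^2+|w||\zeta|\big),$$
with $C_1$ independent of $u$. For small $\varepsilon>0$, the function $V$ is comparable to $\|y\|^2$. Young's inequality then gives $\dot V\le-2\gamma V$ for some $\gamma>0$ independent of $u$. ∎

**Example.** Take the resonant system of [GM, Example 2]: two unit masses and $L=a\cos\omega t$, with $a>0$, $\omega=\sqrt{2K}$ and $T=2\pi/\omega$. Let both blocks have the same time-independent, strictly increasing law, with finite limits $F^\pm$.

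The free velocities are $w_{1,2}=c\mp\rho\cos(\omega t-\phi)$. If $\rho=0$ and $c\neq0$, then $J>0$. Otherwise normalize $\rho=1$. The smallest value of $J$ has $\phi=0$. For $c=-\cos\theta$ with $0\le\theta\le\pi$,
$$\frac JT=\frac2\pi\Big[(F^++F^-)(\sin\theta-\theta\cos\theta)+\pi F^-\cos\theta\Big]-Ka.$$
The function $J$ is convex in $c$, with its minimum at $\theta=\pi F^-/(F^++F^-)$. So the system is entrained exactly when
$$Ka<\frac2\pi(F^++F^-)\sin\frac{\pi F^-}{F^++F^-}.$$
Otherwise every solution is unbounded.

For the law $\frac14\arctan\xi\,(5-\arctan\xi)$ used in [GM], the threshold is $\frac52\cos(\pi^2/20)\approx2.20$. The argument of [GM] gives unboundedness for $Ka>5\pi/4+\pi^2/8\approx5.16$.

## 6. Proof of Theorem 3(a) and (b)

From now on (D) holds.

### 6.1. Preliminaries

Call $K$ *nonresonant* if no positive natural frequency belongs to $\frac{2\pi}T\mathbb Z$. In that case $N=\mathbb R(0,\mathbf 1)$. Since $\langle\ell,\mathbf 1\rangle=0$ and $F_j^\pm>0$ a.e., we have $\kappa>0$. Theorem 1 gives:

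**(N)** If $K$ is nonresonant, in particular if $T\omega_{\max}<2\pi$, then all solutions are bounded and a periodic solution exists.

Call a function *one-signed* on an interval if it is positive a.e. there or negative a.e. there. For a periodic solution, all the $v_j$ have the same mean. Summing the equations also gives $\int_0^T\sum_jf_j=0$. With (D), these two facts imply:

**(B)** For a periodic solution, the $v_j$ cannot all be one-signed on $\mathbb R$. If one of them vanishes identically, none is one-signed on $\mathbb R$.

For any function $y=(\zeta,w)$, write
$$r=M\dot w+P^\top K\zeta.$$
If $y=u-u'$ is a difference of solutions, then $r=f'-f$. For parallel solutions, (4) and (D) give

$$
r_jw_j=0\ \text{ a.e.},\qquad r_j=0\ \text{ a.e. on }\{v_j'\ne0\},\qquad v_jv_j'\ge0\ \text{ everywhere}.\tag{9}
$$

The last assertion holds first a.e., and then everywhere by continuity. We will repeatedly use the fact that the derivative of an absolutely continuous function vanishes a.e. on its zero set.

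### 6.2. Proof of (a)

For $h\in\mathcal T$, let $G(h)$ be the set of $L^2$-projections onto $\mathcal T$ of $KPv$, where $(z,v)$ ranges over the periodic solutions for the gait $L+h$. This set may be empty.

For periodic solutions with gaits $L+h$ and $L+h'$, integrating (2) gives
$$\int_0^T\langle h-h',KP(v-v')\rangle\ge0.$$
So $G$ is monotone. A monotone set-valued map on a finite-dimensional Euclidean space has at most one value at almost every point [Za, AA]. Fix such an $h$. If $T\omega_{\max}<2\pi$, then $\mathcal T=\{0\}$ and $h=0$ has this property.

Let $(\zeta,w)$ be the difference of two periodic solutions for $L+h$. They are parallel, because their distance is periodic and nonincreasing. By (9), at a.e. time either $r_j=0$ or $\dot w_j=0$. Thus $w$ is Lipschitz and $\langle r,\dot w\rangle=0$ a.e.

Write $\nu_k=2\pi k/T$, and let $\hat w_k$ be the Fourier coefficients of $w$. Integration by parts and Parseval's identity give
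$$0=\frac1T\int_0^T\langle r,\dot w\rangle=\sum_k\big\langle(\nu_k^2M-A)\hat w_k,\hat w_k\big\rangle.$$

We have $P\hat w_0=0$, because $Pw=\dot\zeta$. By the choice of $h$, also $P\hat w_k=0$ when $0<|\nu_k|\le\omega_{\max}$. For all remaining $k$, the matrix $\nu_k^2M-A$ is positive definite. Hence $\hat w_k=0$ for every $k\ne0$, and $w=c\mathbf 1$ is constant.

Suppose $c\neq0$; exchanging the two solutions, we may assume $c>0$. By (9), no $v_j'$ takes a value in $(-c,0)$. So for each $j$, either $v_j'\ge0$ everywhere or $v_j'\le-c$ everywhere. The means are equal, so the same alternative holds for all $j$. Then either all $v_j$ are positive or all $v_j'$ are negative, contrary to (B).

Thus $v=v'$. The remaining assertions follow from (N) and Theorem 1(a). ∎

### 6.3. Stop patterns

A *stop pattern* is a family $Z=(Z_1,\dots,Z_n)$ of closed periodic subsets of $\mathbb R$ with two properties:

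- at least one $Z_j$ is nonempty;
- if some $Z_j$ equals $\mathbb R$, then all are nonempty.

Given a periodic solution $u^*$, let $Z_j$ be the set of times that have no neighbourhood on which $v_j^*$ is one-signed. This set is closed and contained in $\{v_j^*=0\}$. Its complement is a countable union of intervals on which $v_j^*\ne0$ a.e. If $Z_j$ is empty, then $v_j^*$ is one-signed on $\mathbb R$, by connectedness. By (B), $Z$ is a stop pattern. We call it the pattern of $u^*$.

For any stop pattern, let $Y(K,Z)$ be the space of complex, locally absolutely continuous functions $y=(\zeta,w)$ on $[0,\infty)$ such that
$$\dot\zeta=Pw,\qquad w_j=0\ \text{ on }Z_j,\qquad r_j=0\ \text{ a.e. outside }Z_j.$$
Equivalently, $y$ solves the periodic linear system

$$
\dot\zeta=Pw,\qquad m_j\dot w_j=-\chi_j(t)\,(P^\top K\zeta)_j,\tag{10}
$$

where $\chi_j$ is the indicator of $\mathbb R\setminus Z_j$, and in addition $w_j=0$ on $Z_j$.

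In particular, $Y(K,Z)$ is finite-dimensional. Its elements have constant energy norm, because $\langle r,w\rangle=0$ a.e. They are therefore bounded and Lipschitz.

**Lemma 6.** Let the body be nodeless, and let $Z$ be any stop pattern.

(i) If $T\omega_{\max}<\pi$, every element of $Y(K,Z)$ has $w\equiv0$.

(ii) For any $T$ and all $s>0$ outside a discrete set, every element of $Y(sK,Z)$ has $w\equiv0$.

*Proof.* (i) Translation by $T$ is a unitary operator on $Y(K,Z)$. So it suffices to consider an eigenvector:
$$y(t+T)=\exp(i\theta)\,y(t),\qquad|\theta|\le\pi.$$
Put $\nu_k=(\theta+2\pi k)/T$. Expand $\zeta,w,r$ in the orthogonal basis $\exp(i\nu_kt)$ of $L^2(0,T)$. The boundary terms in the integrations by parts cancel, so
$$i\nu_k\hat\zeta_k=P\hat w_k,\qquad \hat r_k=i\nu_kM\hat w_k+P^\top K\hat\zeta_k.$$
It follows that

$$
\nu_k\hat r_k=i(\nu_k^2M-A)\hat w_k.\tag{11}
$$

Both $w_j$ and $\dot w_j$ vanish a.e. on $Z_j$, while $r_j$ vanishes a.e. outside $Z_j$. So $r$ is pointwise orthogonal to $\dot w-i\nu_0w$ almost everywhere. Parseval's identity and (11) give
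$$
0=\frac1T\int_0^T\langle r,\dot w-i\nu_0w\rangle
=\sum_{k\ne0}\frac{\nu_k-\nu_0}{\nu_k}\,\big\langle(\nu_k^2M-A)\hat w_k,\hat w_k\big\rangle .
$$
For $k\ne0$, both $\nu_k$ and $\nu_k-\nu_0$ have the sign of $k$. Also $|\nu_k|\ge\pi/T>\omega_{\max}$. Thus $\hat w_k=0$, and hence $\hat\zeta_k=0$, for every $k\neq0$. We conclude that
$$w=\hat w_0\exp(i\nu_0t),\qquad r=\hat r_0\exp(i\nu_0t).$$

The $j$-th component of $\hat w_0$ vanishes whenever $Z_j\ne\emptyset$. If all $Z_j$ are nonempty, we are done.

Otherwise no $Z_j$ equals $\mathbb R$. Each $r_j$ then vanishes a.e. on some interval, so $\hat r_0=0$. By (11), $A\hat w_0=\nu_0^2M\hat w_0$. Some $Z_j$ is nonempty, so $\hat w_0$ has a zero component. Since the body is nodeless, the real and imaginary parts of $\hat w_0$ both vanish.

(ii) Identify solutions of (10) with their initial values. The elements of $Y(sK,Z)$ with $w\equiv0$ form the space
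$$Y_0=\{(\zeta,0):(P^\top K\zeta)_j=0\text{ whenever }Z_j\ne\mathbb R\},$$
which does not depend on $s$.

Consider (10) with $sK$ in place of $K$. For each $j$ and each $t\in Z_j\cap[0,\infty)$, the map $y(0)\mapsto w_j(t)$ defines a linear functional $\lambda^s_{j,t}$ on $\mathbb C^{2n-1}/Y_0$. It is entire in $s$, since the coefficients of (10) are bounded in $t$ and affine in $s$. The common kernel of these functionals is $Y(sK,Z)/Y_0$.

Replacing $K$ by $sK$ preserves the modes and multiplies the frequencies by $\sqrt s$. By (i), the common kernel is zero for some small $s_0>0$. Choose finitely many pairs $(j,t)$ whose functionals form a basis of the dual space at $s=s_0$. Their determinant is an entire function of $s$ that is not identically zero. Outside its discrete zero set, $Y(sK,Z)=Y_0$. ∎

### 6.4. Proof of (b)

By (N), any given solution is bounded. Take $C$ and $b$ from Lemma 4. Let $u^*$ be a periodic solution starting in the relative interior of $C$, and let $Z$ be its pattern. Put
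$$y=u(\cdot;b)-u^*=(\zeta,w).$$

For small $\varepsilon>0$, the function $u^*-\varepsilon y$ is also a solution starting in $C$. It is therefore parallel to $u^*+y$. At any time when $v_j^*=0$, the last assertion of (9) gives $-\varepsilon w_j^2\ge0$. So $w_j=0$ on $Z_j$.

By (9), also $r_j=0$ a.e. outside $Z_j$. Hence $y\in Y(K,Z)$, and Lemma 6(i) gives $w=0$.

The given solution thus converges to the periodic solution $u(\cdot;b)$. By part (a), all periodic solutions have the same velocity. ∎

## 7. Proof of Theorem 3(c)

**Lemma 7.** For diagonal $K$, no normal mode vanishes at an end block. In each of the two cones $\mathcal K$, the matrices that are nodeless and nonresonant form an open dense set.

*Proof.* Put $B=M^{-1}A$. For diagonal $K$, this matrix is tridiagonal with nonzero entries next to the diagonal. The three-term recurrence shows that an eigenvector cannot vanish at either end.

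For any $K$, the matrix $B$ is diagonalizable over $\mathbb R$. The space
$$\{p:(B^kp)_j=0\text{ for }0\le k<n\}$$
is the largest $B$-invariant subspace of $\{p_j=0\}$. So a mode vanishes at $j$ exactly when the determinant $D_j(K)$ of these $n$ equations is zero. This determinant is a polynomial in $K$. We show that it is nonzero for some positive diagonal $K$.

For $j=1$ and $j=n$ this was just proved. Let $1<j<n$, and suppose that $K$ is diagonal and a mode vanishes at $j$. Its restrictions to the indices below $j$ and above $j$ are nonzero. They are eigenvectors of the two corresponding diagonal blocks of $B$, with the same eigenvalue.

The first block has positive eigenvalues and is linear in $K_{11},\dots,K_{j-1,j-1}$. The second block does not depend on these entries. Multiplying these entries by a large common factor makes the two spectra disjoint, and then $D_j(K)\ne0$.

Thus nodelessness is open and dense in both cones. Nonresonance is an open condition. It can be achieved by replacing $K$ by $sK$ with $s$ arbitrarily close to $1$, which preserves the modes. ∎

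Call a measurable function on $[0,\infty)$ *rough* if it agrees with no function in $W^{2,1}_{\mathrm{loc}}$ on a set of positive measure. The next lemma uses a classical construction of Weierstrass type.

**Lemma 8.** There is a periodic $R\in C^1$ such that, for every measurable real function $q$, the function $q+\varepsilon R$ is rough for all but countably many $\varepsilon$.

*Proof.* Rescale so that $T=2\pi$. Let $R$ be a primitive of
$$\varphi(t)=\sum_{k\ge1}\frac{\cos((k!)^2t)}{k!}.$$

We first show that $R$ is rough. Otherwise there is $\psi\in W^{2,1}_{\mathrm{loc}}$ with $\varphi=\dot\psi$ on a set $E$ of positive measure. Choose a density point $t_0\in E$ at which $\dot\psi$ is differentiable. Put $I_k=[t_0,t_0+2\pi/(k!)^2]$. On $E\cap I_k$ we have
$$|\varphi(t)-\varphi(t_0)|=O((k!)^{-2}).$$
On the other hand, the terms of the series other than the $k$-th oscillate on $I_k$ by a total of at most
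$$\frac{2\pi}{(k!)^2}\sum_{l<k}l!+2\sum_{l>k}\frac1{l!}=o(1/k!).$$
The $k$-th term differs from its value at $t_0$ by at least $1/(2\,k!)$ on at least a third of $I_k$. So $E$ misses a third of $I_k$ for all large $k$. This contradicts the choice of $t_0$.

Now suppose that, for uncountably many $\varepsilon$, we have $q+\varepsilon R=\psi_\varepsilon\in W^{2,1}_{\mathrm{loc}}$ on a set of positive measure. Two of these sets intersect in positive measure. On their intersection $R=(\psi_\varepsilon-\psi_{\varepsilon'})/(\varepsilon-\varepsilon')$, which is impossible. ∎

We now show that entrained nonresonant pairs are dense. Start from any $(K,L)\in\mathcal K\times X$. By Lemma 7, we may assume that $K$ is nodeless and nonresonant.

**Step 1: perturb the gait.** The range of $P^\top K$ is $\mathbf 1^\perp$. Choose $\eta$ with
$$P^\top K\eta=(1,\dots,1,1-n)^\top.$$
Replace $L$ by $L+\varepsilon R\eta$. By Lemma 8, we can choose $\varepsilon$ arbitrarily small so that the $2n$ functions

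$$
\ell_j-g_j(\cdot,0+),\qquad\ell_j-g_j(\cdot,0-)\tag{12}
$$

are rough. By (N), there is a periodic solution $u^*=(z^*,v^*)$ for these data. Let $Z$ be its pattern.

**Step 2: change the stiffness while keeping $u^*$.** Put
$$L_s=L+(1-s^{-1})(z^*-L).$$
Since $z^*\in C^1$, we have $L_s\in X$, and $L_s\to L$ in $X$ as $s\to1$. Moreover,
$$sK(z^*-L_s)=K(z^*-L).$$
So $u^*$ also solves the system with data $(sK,L_s)$. The force in that system is $\ell+(s-1)P^\top Kz^*$.

Choose $s$ close to $1$ such that $sK$ is nonresonant and the conclusion of Lemma 6(ii) holds for $Z$.

**Step 3: the system $(sK,L_s)$ is entrained.** Let $u$ be any of its solutions. Almost everywhere on $\{v_j=0\}$ we have $\dot v_j=0$, and hence
$$f_j=\ell_j+\big((s-1)P^\top Kz^*-sP^\top Kz\big)_j.$$
The last term belongs to $W^{2,1}_{\mathrm{loc}}$. Since the functions (12) are rough, $f_j$ lies in the open interval $(g_j(t,0-),g_j(t,0+))$ a.e. on $\{v_j=0\}$.

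When $v_j\ne0$, the force $f_j$ lies outside that open interval and has the sign of $v_j$. Thus, at a.e. time, $f_j$ determines $\operatorname{sgn}v_j\in\{-1,0,1\}$.

Now let $u$ be parallel to $u^*$. By (4), $\operatorname{sgn}v_j=\operatorname{sgn}v_j^*$ a.e. If $v_j(t)\ne0$ at some $t>0$, then $v_j^*$ is one-signed near $t$, so $t\notin Z_j$. Hence $v_j-v_j^*=0$ on $Z_j\cap(0,\infty)$.

Together with (9), this shows that $(u-u^*)(\cdot+T)\in Y(sK,Z)$. By the choice of $s$, we have $v=v^*$ on $[T,\infty)$. So, from time $T$ on, $u$ coincides with a periodic solution with velocity $v^*$.

By Lemma 4(iii), every solution converges to a solution parallel to $u^*$. The system is therefore entrained, and density is proved.

**Step 4: the $G_\delta$ property.** For $a,b\in\mathbb Q^{2n-1}$ and $l\ge1$, let $\mathcal U_{a,b,l}$ be the set of nonresonant pairs $(K,L)$ for which some $k\ge l$ satisfies
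$$\|\Pi^{k+1}a-\Pi^ka\|+\max_{t\in[kT,(k+1)T]}|v(t;a)-v(t;b)|<1/l.$$
These sets are open, by continuous dependence. Each contains all entrained nonresonant pairs.

Conversely, suppose that $(K,L)$ belongs to all of them. For rational $a$, the nonincreasing sequence $\|\Pi^{k+1}a-\Pi^ka\|$ tends to zero. The orbit is bounded by (N), so it has a cluster point, which must be fixed. By nonexpansiveness, the orbit converges to that point.

The maps $\Pi^k$ are all $1$-Lipschitz. They therefore converge at every point, to a continuous map $\Pi^\infty$ whose values are fixed points. The velocity $v(\cdot;\Pi^\infty a)$ is the same for all rational $a$, and hence for all $a$. So the system is entrained.

The entrained nonresonant pairs thus form a dense $G_\delta$ set. ∎

## 8. Proof of Theorem 3(d)

**A gait in which only one block stops.** Fix a body, a period $T$ and a block $j_0$. Put $m=\sum_jm_j$ and $I=[-\tau,\tau]+T\mathbb Z$.

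If $\tau/T$ is small, there is a continuous, periodic, piecewise linear function $\phi\ge0$ of mean $1$ that vanishes exactly on $I$ and satisfies $\max\phi<m/m_{j_0}$.

Put $\beta=nT/(2\tau)$. On every block use the Coulomb law
$$F(\xi)=1\ \ (\xi>0),\qquad F(0)=[-\beta,1],\qquad F(\xi)=-\beta\ \ (\xi<0).$$
Set $f_j^*=1$, except that $f_{j_0}^*=1-\beta$ on $I$. Then $\sum_jf_j^*$ has mean zero. Let $q$ be the primitive of $-\sum_jf_j^*$ with mean zero, and define
$$v_{j_0}^*=c\phi,\qquad v_j^*=\frac{q+c(m-m_{j_0}\phi)}{m-m_{j_0}}\quad(j\ne j_0).$$
For large $c$, the velocities $v_j^*$ with $j\neq j_0$ are strictly positive. Hence $f_j^*\in F(v_j^*)$ for all $j$.

All $v_j^*$ have mean $c$, so $z^*=\int_0^tPv^*$ is periodic. The components of $M\dot v^*+f^*$ sum to zero. This vector therefore equals $P^\top K(L-z^*)$ for a periodic $L\in L^\infty$. We have constructed a periodic solution $u^*$ whose pattern has $Z_{j_0}=I$ and all other $Z_j$ empty.

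Let $y\in Y(K,Z)$ be real. It is bounded and Lipschitz, and $w_{j_0}=0$ on $I$. So $|w_{j_0}|\le C_2\phi$ for some constant $C_2$. The function $r$ is bounded, and it vanishes a.e. except in component $j_0$ on $I$. There $f^*_{j_0}=1-\beta$ is an interior point of $F(0)$. Consequently, for small $|\varepsilon|$,

$$
u^*+\varepsilon y\ \text{ solves (1), with friction } f^*-\varepsilon r.\tag{13}
$$

**Necessity of nodelessness.** Suppose that a mode $p$ of frequency $\omega$ has $p_{j_0}=0$. Then $\omega>0$, and
$$y=(\omega^{-1}Pp\sin\omega t,\ p\cos\omega t)\in Y(K,Z).$$
By (13), there are two solutions whose velocity difference does not tend to zero. So entrainment fails.

**Optimality of the constants.** Take $n=2$, $m_1=m_2=K=1$ and $j_0=1$. This body is nodeless, with $\omega_{\max}=\sqrt2$. System (10) gives $\ddot\zeta=-\zeta$ on $I$ and $\ddot\zeta=-2\zeta$ outside $I$.

For small $\tau>0$, define $T$ by $\sqrt2\,(T/2-\tau)=\alpha$, using one of the following two choices.

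| Case | $\zeta$ on $[-\tau,\tau]$ | $\alpha$ | limit of $T\omega_{\max}$ as $\tau\to0$ |
|---|---|---|---|
| 1 | $\cos t$ | $\pi/2-\arctan(\tan\tau/\sqrt2)$ | $\pi$ |
| 2 | $\sin t$ | $\pi-\arctan(\sqrt2\tan\tau)$ | $2\pi$ |

On $[\tau,T-\tau]$ put
$$\zeta(t)=\frac{\zeta(\tau)}{\sin\alpha}\,\sin\big(\sqrt2\,(T/2-t)\big).$$
In both cases the choice of $\alpha$ makes $\zeta$ continuously differentiable at $\tau$. Define
$$
w=\begin{cases}(0,\dot\zeta)&\text{on }[-\tau,\tau],\\[2pt]
\tfrac12\big(\dot\zeta(\tau)-\dot\zeta,\ \dot\zeta(\tau)+\dot\zeta\big)&\text{on }[\tau,T-\tau].\end{cases}
$$
Then $y=(\zeta,w_1,w_2)$ is continuous, solves (10), and satisfies
$$y(T-\tau)=(-\zeta(\tau),\,0,\,\dot\zeta(\tau)).$$

In Case 1, this equals $-y(-\tau)$. So $y$ extends to a nonzero element of $Y(K,Z)$ with $y(t+T)=-y(t)$. For $\varepsilon\ne0$, the solution (13) is $2T$-periodic but not $T$-periodic. It converges to no $T$-periodic solution. Hence $\pi$ cannot be increased in (b).

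In Case 2, $y(T-\tau)=y(-\tau)$. So $y$ extends to a periodic element of $Y(K,Z)$, and
$$\int_0^Tw_1=\tfrac12(T-2\tau)\cos\tau+\sin\tau>0.$$
The solutions (13) are periodic, and their speeds fill a nondegenerate interval. Hence $2\pi$ cannot be increased in (a). ∎

## References

[AA] G. Alberti, L. Ambrosio, A geometrical approach to monotone functions in $\mathbb R^n$, *Math. Z.* 230 (1999), 259–316.

[BBI] D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, AMS, 2001.

[BH] H. Brezis, A. Haraux, Image d'une somme d'opérateurs monotones et applications, *Israel J. Math.* 23 (1976), 165–186.

[Bo] D. Bothe, Periodic solutions of non-smooth friction oscillators, *Z. Angew. Math. Phys.* 50 (1999), 779–808.

[BP] F. E. Browder, W. V. Petryshyn, The solution by iteration of nonlinear functional equations in Banach spaces, *Bull. Amer. Math. Soc.* 72 (1966), 571–575.

[CGV] G. Colombo, P. Gidoni, E. Vilches, Stabilization of periodic sweeping processes and asymptotic average velocity for soft locomotors with dry friction, *Discrete Contin. Dyn. Syst.* 42 (2022), 737–757.

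[De] K. Deimling, *Multivalued Differential Equations*, de Gruyter, 1992.

[DSl] C. M. Dafermos, M. Slemrod, Asymptotic behavior of nonlinear contraction semigroups, *J. Funct. Anal.* 13 (1973), 97–106.

[DSz] K. Deimling, P. Szilágyi, Periodic solutions of dry friction problems, *Z. Angew. Math. Phys.* 45 (1994), 53–60.

[FK] T. Figurina, D. Knyazkov, Periodic gaits of a locomotion system of interacting bodies, *Meccanica* 57 (2022), 1463–1476.

[FL] P. O. Frederickson, A. C. Lazer, Necessary and sufficient damping in a second-order oscillator, *J. Differential Equations* 5 (1969), 262–270.

[GM] P. Gidoni, A. Margheri, A Massera-type Theorem on relative-periodic solutions for a second-order model of rectilinear locomotion, arXiv:2411.00123.

[GMR] P. Gidoni, A. Margheri, C. Rebelo, Limit cycles for dynamic crawling locomotors with periodic prescribed shape, *Z. Angew. Math. Phys.* 74 (2023), art. 46.

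[Ha] A. Haraux, On the ultimate energy bound of solutions to some forced second order evolution equations with a general nonlinear damping operator, arXiv:1708.07639.

[Pa] A. Pazy, Asymptotic behavior of contractions in Hilbert space, *Israel J. Math.* 9 (1971), 235–240.

[Za] E. H. Zarantonello, Dense single-valuedness of monotone operators, *Israel J. Math.* 15 (1973), 158–166.
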